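\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\sac}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\sdc}{\Sigma^1_1\mbox{-}\mathsf{DC}_0}
\newcommand{\ti}[1]{\Pi^1_{#1}\mbox{-}\mathsf{TI}_0}
\newcommand{\lpp}[1]{\Delta^0_{#1}\mbox{-}\mathrm{LPP}}
\newcommand{\rfn}{\omega\mathrm{RFN}}
\newcommand{\cfp}{\mathrm{CFP}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
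\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{\upharpoonright}

\title{Caristi's theorem and the Baire hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reverse-mathematical strength of Caristi's fixed point theorem for each Baire class. For class $1$ it is equivalent to $\atr$, which answers a question of Fern\'andez-Duque, Shafer, Towsner and Yokoyama. For class $\alpha+1$, where $\alpha\geq1$, it is equivalent to the $\Delta^0_\alpha$ leftmost path principle. All classes, including the limit ones, are characterized by a reflection principle, and the resulting hierarchy is strict. We also show that $\wkl$ suffices for continuous maps on compact spaces with arbitrary potentials, a case left open by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Caristi's theorem gives a fixed point for a self-map of a complete metric space without assuming any regularity of the map. It asks only that each step be paid for by a drop in a lower semi-continuous function.

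\begin{Definition}
A \emph{potential} on a complete metric space $\X$ is a lower semi-continuous function $V\colon\X\to[0,\infty)$. Given also $f\colon\X\to\X$, we call $(\X,f,V)$ a \emph{Caristi system} if $d(x,f(x))\leq V(x)-V(f(x))$ for every $x\in\X$.
\end{Definition}

\begin{Theorem}[Caristi~\cite{Caristi}]
If $(\X,f,V)$ is a Caristi system, then $f$ has a fixed point.
\end{Theorem}

We abbreviate this statement, for separable spaces, by $\cfp$. It follows from Ekeland's variational principle~\cite{Ekeland}, which is equivalent to $\pica$~\cite{FSY}. When $f$ and $V$ are continuous, it is equivalent to $\aca$~\cite{PY}. Between these systems lie Towsner's relative leftmost path principles~\cite{Towsner}. The principle $\lpp\alpha$ says that an ill-founded tree $T$ has a path $\Lambda$ such that no path to the left of $\Lambda$ is $\Delta^0_\alpha$ in $T\oplus\Lambda$. The theory $\mathsf{TLPP}_0$ asserts this for all well-orders $\alpha$.

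\begin{Theorem}[Fern\'andez-Duque, Shafer, Towsner \& Yokoyama~{\cite[Theorems 6.8 and 6.10]{FSTY}}]\label{thmFSTY}
Over $\rca$, the $\cfp$ for all Baire functions is equivalent to $\mathsf{TLPP}_0$, and the $\cfp$ for functions of Baire class $1$ implies $\atr$.
\end{Theorem}

Both reversals use only the Baire space. The theorem does not give the exact strength of any single class, and its authors ask whether class $1$ is provable in $\atr$~\cite[Question 6.9]{FSTY}. Our aim is to find the exact strength of every class.

Write $\cfp_\alpha$ for the $\cfp$ for maps of Baire class $\alpha$, with arbitrary spaces and potentials. Write $\rfn(\mathsf T)$ for the statement that every set belongs to a coded $\omega$-model of $\mathsf T$. We will also introduce a principle $\R_\alpha$ (Definition~\ref{defR}). Roughly, it provides $\omega$-models $M$ in which every $\Sigma^0_\alpha$ property of a leftmost path, as $M$ defines it, is shared by a member of $M$.

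\begin{Theorem}[$\rca$]\label{thmMain}
Let $\alpha\geq1$ be a well-order and let $n\geq1$ be a standard integer.
\begin{enumerate}[label=(\roman*)]
\item $\cfp_\alpha$, its restriction to the Baire space, and $\R_{\alpha+1}$ are equivalent.
\item $\cfp_1$ is equivalent to $\atr$.
\item $\cfp_{\alpha+1}$ is equivalent to $\lpp\alpha$.
\item $\cfp_n$ is equivalent to $\rfn(\ti n)$.
\item $\cfp_{\alpha+1}$ implies $\rfn(\atr+\cfp_\alpha)$.
\end{enumerate}
\end{Theorem}

Quantifying over $\alpha$ in (iii) recovers the equivalence with $\mathsf{TLPP}_0$. By (v), the hierarchy is strict. For a limit $\lambda$, the principle $\cfp_\lambda$ falls strictly between levels of Towsner's hierarchy (Corollary~\ref{corStrict}).

In the last section we turn to the role of the space. The $\cfp$ for continuous maps on compact spaces is equivalent to $\wkl$, which settles the case left open at the end of~\cite[Section 5]{FSTY}. On $\sigma$-compact spaces $\aca$ suffices for all maps, while any other space realizes the full strength of each Borel level.

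The closest work on the leftmost path principles is due to Suzuki~\cite{Suzuki}. He proved that $\lpp n$ is equivalent to $\rfn(\ti{n+1})$ for finite $n>1$, and used this to separate consecutive finite levels. Our results add the case $n=1$, and they separate consecutive transfinite levels, where the bounds of~\cite{Towsner} leave a gap. Coding an $\omega$-model by a relatively leftmost path is an idea from~\cite{Towsner,Suzuki}, and the potential in our reversal is adapted from~\cite{FSY,FSTY}. The new ingredient is to make the model reflect properties of its own code. This is analogous to the correspondence between non-monotone inductive definitions and reflecting ordinals found by Richter and Aczel~\cite{RA}.

\section{Jumps, leftmost paths and \texorpdfstring{$\omega$}{omega}-models}

Our reference for second-order arithmetic is~\cite{Simpson}. Functions are identified with their graphs, $[T]$ is the class of paths through a tree $T\subseteq\Nb^{<\Nb}$, and $\sqsubset$ is the initial segment relation. Functions, and strings of equal length, are ordered lexicographically by $<$. The pairing function is a bijection that increases in each argument. The $e$-th set computably enumerable in $A$ is $W_e^A$.

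\begin{Definition}
Let $\alpha\geq1$ be a well-order with least element $0$. Then $J_\alpha(A)$ is the set of pairs $\la b,n\ra$, with $b\in\alpha$, whose level $0$ is $A\oplus\alpha$ and whose level $b>0$ is the Turing jump of the part $J_b(A)$ below $b$.

A set is $\Delta^0_\alpha(A)$ if it is computable from $J_\alpha(A)$. A property of functions $g\in\Nb^\Nb$ is $\Sigma^0_\alpha(A)$ if it has the form $e\in J_\alpha(g\oplus A)'$. Its negation is then $\Pi^0_\alpha(A)$.
\end{Definition}

For finite $n$ we have $J_n(A)\equiv_TA^{(n-1)}$, so these are the usual classes. The following standard facts hold in $\atr$, where the reductions are uniform in indices; (J2) is proved by effective transfinite recursion.
\begin{enumerate}[label=(J\arabic*)]
\item The formula $J=J_\alpha(A)$ is $\Pi^0_2$ in $J$, $A$ and $\alpha$.
\item If $B\leq_TA\oplus\alpha$, then $J_\alpha(B)\leq_TJ_\alpha(A)$.
\item $J_{\alpha+1}(A)\equiv_TJ_\alpha(A)'$.
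\end{enumerate}
The $\Sigma^0_\alpha$ properties are thus closed under finite conjunctions, existential number quantifiers and computable substitutions. They include the $\Sigma^0_\beta$ and $\Pi^0_\beta$ properties for $\beta<\alpha$.

\begin{Definition}[Towsner~\cite{Towsner}]
$\lpp\alpha$ states that every tree $T$ with a path has a path $\Lambda$ such that no path $\Gamma<\Lambda$ is $\Delta^0_\alpha(T\oplus\Lambda)$. For a limit $\lambda$, the principle $\lpp{<\lambda}$ requires instead that no path $\Gamma<\Lambda$ be computable from any $J_b(T\oplus\Lambda)$ with $0<b<\lambda$.
\end{Definition}

In Towsner's notation, $\lpp\alpha$ is $\Sigma_\alpha$-LPP for finite $\alpha$ and $\Sigma_{\alpha+1}$-LPP for infinite $\alpha$. Having $\alpha$ in the oracle is harmless, since it can be interleaved with the paths of $T$. The principle $\lpp{<\omega}$ is the $\mathsf{ALPP}$ of~\cite{SY}. Already $\lpp1$ implies $\atr$ over $\rca$~\cite[Theorem 4.2]{Towsner}, and we count $\atr$ as part of the higher principles.

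All $\omega$-models within second-order arithmetic are countable and coded, and they satisfy $\aca$. The theory $\ti n$ is $\aca$ with transfinite induction for $\Pi^1_n$ formulas. We use the following results.

\begin{Theorem}[{\cite[VIII.4.19--20 and VIII.5.12]{Simpson}}]\label{thmDC}
$\atr$ proves $\rfn(\sdc)$. The theory $\sdc$ is equivalent to $\ti1$, and it implies $\sac$.
\end{Theorem}

\begin{Lemma}[$\aca$]\label{lemAC}
If $M\models\sac$, $\alpha$ is a well-order and $\alpha,A\in M$, then $J_\alpha(A)$ exists and belongs to $M$. Hence $\rfn(\sac)$ implies $\atr$.
\end{Lemma}

\begin{proof}
This is well known. The statement that $M$ contains the hierarchy below $b$ is arithmetical in $M$, so we can prove it by transfinite induction on $b\leq\alpha$. Successor steps use $\aca$ in $M$. At limits, $\sac$ in $M$ collects the earlier hierarchies, which are unique.
\end{proof}

Suppose that the tree $T\in M$ has a path in $M$. Define $\Lambda=\Lambda^M_T$ by letting $\Lambda(n)$ be the least $m$ such that some member of $[T]\cap M$ extends $(\Lambda\rs n)^\frown\la m\ra$. Then $\Lambda$ exists by $\aca$ and is a path through $T$, although it need not belong to $M$. Each of its initial segments extends to a path in $M$, and no path in $M$ lies to its left.

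\begin{Definition}\label{defR}
Let $\alpha\geq2$ be a well-order. An $\omega$-model $M\models\sac$ with $\alpha\in M$ is \emph{$\alpha$-reflecting} if, whenever $A,T\in M$ and $T$ is a tree with a path in $M$, every $\Sigma^0_\alpha(A)$ property of $\Lambda^M_T$ holds of some function in $M$. The principle $\R_\alpha$ states that every set belongs to an $\alpha$-reflecting model.
\end{Definition}

An $\omega$-model contains the true jumps of its members, so $\R_\alpha$ implies $\aca$ over $\rca$. By Lemma~\ref{lemAC}, it also implies $\atr$.

\section{Baire classes and iterated jumps}

We code spaces, potentials and Baire functions as in~\cite{FSTY}. A space $\X$ is the completion of a nonempty countable space $X\subseteq\Nb$, and its points are fast Cauchy sequences. A potential is given by a pointwise nondecreasing, everywhere convergent sequence of continuous functions $V_j\colon\X\to[0,\infty)$.

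\begin{Definition}
A \emph{Baire code} is a well-founded tree whose leaves carry continuous functions and whose other nodes have a child for each $n\in\Nb$. The function at such a node is the pointwise limit of the functions at its children, and all these limits are required to exist. The coded function is the one at the root. The code has \emph{class $\alpha$} if it comes with an assignment of ranks $\leq\alpha$ to its nodes that strictly decreases from parent to child.
\end{Definition}

\begin{Definition}[$\atr$]
A \emph{$\Delta^0_\alpha$ map} $f\colon\X\to\X$ is given by a set $Z$ and a Turing functional that computes a point $f(x)$ from $J_\alpha(x\oplus Z)$ for each point $x$, in a way that respects equality of points.
\end{Definition}

This is the effective form of $\Sigma^0_\alpha$-measurability. Every Borel function in the sense of~\cite{FSTY} is a $\Delta^0_\alpha$ map for some $\alpha$, by evaluating its code as in~\cite[Lemma 3.6]{FSTY}. We need a version of the Lebesgue--Hausdorff theorem~\cite[Section 24]{Kechris} that loses no levels.

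\begin{Lemma}[$\atr$]\label{lemBaire}
Let $\alpha\geq1$. Every map of Baire class $\alpha$ is a $\Delta^0_{\alpha+1}$ map. On $\Nb^\Nb$, the converse also holds.
\end{Lemma}

\begin{proof}
Let $Z$ compute the space, the code and its ranks. By effective transfinite recursion, we compute the value at $x$ of a node of rank $b$ from $J_{b+1}(x\oplus Z)$. At a leaf, $x\oplus Z$ suffices. At any other node, the sequence of values of the children is uniformly computable from $J_b(x\oplus Z)$. One more jump gives a Cauchy modulus for this sequence, and hence its limit.

For the converse, suppose that $f(x)$ is computed from $J_\alpha(x\oplus Z)'$. Call a map $G$ \emph{simple} if it is given by a finite table that determines an eventually zero sequence $G(x)$ from a fixed finite set of bits $\la b,n\ra$ of $J_\alpha(x\oplus Z)$. The \emph{level} of $G$ is the largest such $b$, or $0$ if there is none. Simple maps of level $0$ are continuous.

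If $G$ has positive level, form $G_t$ by replacing each of its bits $\la b,n\ra$ with $b>0$ by the truth value of `$n$ enters $J_b(x\oplus Z)'$ within $t$ steps'. This truth value depends only on the first $t$ bits of $J_b(x\oplus Z)$. So $G_t$ is simple of smaller level, and for each $x$ we have $G_t(x)=G(x)$ for large $t$.

In the same way, the limit lemma writes $f$ as a pointwise limit of simple maps $f_t$. Put $f$ at the root with rank $\alpha$, take the $f_t$ as its children, and expand each simple map of positive level as above. Levels serve as ranks, and we obtain a code of class $\alpha$ for $f$.
\end{proof}

\section{Caristi's theorem from reflection}

We first turn the Caristi inequality into a move to the left in a tree. The construction uses the cones familiar from the proof of Ekeland's principle. Fix a space $\X$ and a potential $V$.

\begin{Definition}
A pair $(k,a)\in\Nb\times X$ is \emph{$n$-admissible} for $x\in\X$ if
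\[
d(x,a)\leq2^{-n}\qquad\text{and}\qquad V(x)+d(x,a)\leq k2^{-n}.
\]
A sequence $g=\la k_0,a_0,k_1,a_1,\dots\ra$ \emph{describes} $x$ if $(k_n,a_n)$ is $n$-admissible for $x$ for every $n$.
\end{Definition}

Such a sequence describes a point exactly when $d(a_m,a_n)\leq2^{-m}+2^{-n}$ for all $m,n$, and the point $x_g=\la a_{n+1}\ra_{n\in\Nb}$ satisfies $V_j(x_g)+d(x_g,a_n)\leq k_n2^{-n}$ for all $j,n$. This is a $\Pi^0_1$ condition. The descriptions are therefore the paths through a tree $T_V$, which is computable from the codes of $\X$ and $V$.

Every point $x$ has $n$-admissible pairs for every $n$. By choosing the least ones, we can continue any finite sequence of admissible pairs to a description of $x$ that is arithmetical in $x$ and the codes.

\begin{Lemma}[$\aca$]\label{lemLeft}
Suppose that $g$ describes $x$ and $2^{1-N}<d(x,y)\leq V(x)-V(y)$. Then $y$ has a description $h$, arithmetical in $y$ and the codes, such that $h\rs(2N+1)<g\rs(2N+1)$.
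\end{Lemma}

\begin{proof}
Write $g=\la k_0,a_0,\dots\ra$. For every $n$,
\[
V(y)+d(y,a_n)\leq V(y)+d(y,x)+d(x,a_n)\leq V(x)+d(x,a_n)\leq k_n2^{-n}.
\]
Since $d(y,a_N)>2^{-N}$, there is a least $n\leq N$ with $d(y,a_n)>2^{-n}$. For $m<n$, the pair $(k_m,a_m)$ is $m$-admissible for $y$. At $n$, the displayed inequality gives $0\leq V(y)<(k_n-1)2^{-n}$. Thus $(k_n-1,a)$ is $n$-admissible for $y$ whenever $a$ is close enough to $y$. Continue $\la k_0,a_0,\dots,k_{n-1},a_{n-1},k_n-1,a\ra$ to a description of $y$.
\end{proof}

For the upper bound, only the complexity of the displacement $d(x,f(x))$ matters.

\begin{Proposition}[$\atr$]\label{propUpper}
Assume $\R_\alpha$. Let $(\X,f,V)$ be a Caristi system in which $f$ is a $\Delta^0_\delta$ map for some well-order $\delta$. Suppose that, for some $Z$, the properties $d(x,f(x))>2^{1-N}$ of points $x$ are all $\Sigma^0_\alpha(Z)$. Then $f$ has a fixed point. In particular, the $\cfp$ holds for $\Delta^0_\alpha$ maps.
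\end{Proposition}

\begin{proof}
Take an $\alpha$-reflecting $M$ that contains $Z$, $\delta$ and the codes of the system. Then $T_V\in M$, and $T_V$ has a path in $M$. Put $\Lambda=\Lambda^M_{T_V}$. We claim that $x_\Lambda$ is a fixed point.

If not, choose $N$ with $d(x_\Lambda,f(x_\Lambda))>2^{1-N}$. The property
\[
g\in[T_V]\ \wedge\ g\rs(2N+1)=\Lambda\rs(2N+1)\ \wedge\ d(x_g,f(x_g))>2^{1-N}
\]
is $\Sigma^0_\alpha$ with parameters in $M$, because it mentions only a finite part of $\Lambda$. It holds of $\Lambda$, and hence of some $g\in M$. By Lemma~\ref{lemAC}, the point $y=f(x_g)$ belongs to $M$. Lemma~\ref{lemLeft} now gives $h\in[T_V]\cap M$ with $h<\Lambda$, which is impossible.
\end{proof}

At the first level, reflection follows from dependent choice.

\begin{Proposition}[$\atr$]\label{propDC}
Every $\omega$-model of $\sdc$ is $2$-reflecting. Hence $\R_2$ holds.
\end{Proposition}

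\begin{proof}
Let $M\models\sdc$, and suppose that $\Lambda=\Lambda^M_T$ has a $\Sigma^0_2(A)$ property, where $A\in M$. Fixing a witness to the outer quantifier gives a tree $S\in M$ such that $\Lambda\in[S]$ and every path through $S$ has the property. We must find a path through $S$ in $M$.

Given $k$ and $g\in[T]\cap M$, choose $h_0\in[T]\cap M$ extending $\Lambda\rs k$, and let $h$ be the smaller of $g$ and $h_0$. Then $\Lambda\leq h\leq h_0$, so $h$ also extends $\Lambda\rs k$. This shows that
\[
M\models\forall k\ \forall g\in[T]\ \exists h\in[T]\ (h\leq g\wedge h\rs k\in S).
\]
By dependent choice, $M$ contains a sequence $g_0\geq g_1\geq\cdots$ with $g_k\rs k\in S$ for all $k$. Arithmetical induction on $n$ shows that $g_k\rs n$ is eventually constant in $k$. The pointwise limit of the $g_k$ therefore exists in $M$, and it is a path through $S$. The last assertion follows from Theorem~\ref{thmDC}.
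\end{proof}

Together with Lemma~\ref{lemBaire}, these two propositions show that $\atr$ proves $\cfp_1$.

\section{Reflecting models from fixed points}

For the reversals, we read a point $p\in\Nb^\Nb$ as a partly constructed $\omega$-model. Its $i$-th column is called \emph{slot} $i$, and the set of \emph{filled} slots is $D(p)=\{i:p(\la i,0\ra)=0\}$. A filled slot holds a set $p_i$ and a function $w_i$, determined by
\[
p(\la i,k+1\ra)=2w_i(k)+\chi_{p_i}(k).
\]
Let $M_p$ be the collection of the sets $p_i$ with $i\in D(p)$. For finite sequences of filled slots, define $p[\la\ra]=\varnothing$ and $p[\la j\ra^\frown s]=p_j\oplus p[s]$.

Fix a primitive recursive bijection $(e,s,t)\mapsto[e,s,t]$ from $\Nb\times\Nb^{<\Nb}\times\Nb$ onto the positive integers. A \emph{request} of $p$ is a pair $(e,s)$ such that all entries of $s$ lie in $D(p)$. A set $Y$ \emph{solves} it if $W_e^{Y\oplus p[s]}=\Nb$, and the request is \emph{met} if $[e,s,0]\in D(p)$. Every $\Pi^0_2$ condition on $Y$ and $p[s]$ is expressed by a request. The index $e$ depends primitive recursively on the number parameters of the condition and does not depend on $p$.

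\begin{Definition}
We call $p$ a \emph{diagram} if $0\in D(p)$ and, for every $i=[e,s,t]\in D(p)$, the pair $(e,s)$ is a request of $p$ and each $k$ enters $W_e^{p_i\oplus p[s]}$ within $w_i(k)$ steps.
\end{Definition}

Because of the time bounds, this is a $\Pi^0_1$ property. The diagrams with $p_0=Z$ are thus the paths through a tree $S_Z\leq_TZ$. There is a $Z$-computable one in which only slot $0$ is filled.

If $Y$ solves a request $(e,s)$ of a diagram $p$, we can fill a vacant slot $[e,s,t]$ with $Y$ and the corresponding running times, computably in $p\oplus Y$. Filling any nonempty set of vacant slots in this way gives a diagram $q$. Moreover $q<p$, since the first change occurs at a position $\la i,0\ra$, where the value drops to $0$.

\begin{Definition}
Let $c(e,s)$ be the slot $[e',s,0]$, where $(e',s)$ is the request for $Y=W_e^{p[s]}$. A diagram $p$ is \emph{complete} if
\begin{enumerate}[label=(C\arabic*)]
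\item $c(e,s)\in D(p)$ for every request $(e,s)$ of $p$, and
\item every request of $p$ that has a solution in $M_p$ is met.
\end{enumerate}
\end{Definition}

We need a decidable way to recognize solutions. Fix $e_0$ such that $0\in W_{e_0}^{B\oplus\varnothing}$ exactly when $B\neq\Nb$. Given $e,s,j$, put $u=c(e,\la j\ra^\frown s)$ and $v=c(e_0,\la u\ra)$. Say that $j$ is \emph{certified} for $(e,s)$ if $v\in D(p)$ and $0\notin p_v$. In a diagram, this implies that $(e,s)$ is a request and that $p_j$ solves it. Under (C1), the converse holds as well.

\begin{Lemma}[$\aca$]\label{lemComplete}
Being a complete diagram is a $\Pi^0_1$ property. If $p$ is complete, then $M_p\models\aca$. For each arithmetical $\psi$ there is a primitive recursive $r$ such that, for all complete $p$, all $\vec n$ and all $j_1,\dots,j_l\in D(p)$,
\[
M_p\models\exists Y\,\psi(Y,\vec n,p_{j_1},\dots,p_{j_l})\iff r(\vec n,\vec\jmath\,)\in D(p).
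\]
When this slot is filled, it holds a set $Y\oplus G$ in which $Y$ is a witness.
\end{Lemma}

\begin{proof}
Condition (C1) is $\Pi^0_1$. Given (C1), condition (C2) says that a request is met whenever some $j$ is certified for it, and this is $\Pi^0_1$ too. By (C1), the model $M_p$ is closed under joins and relative enumerability, so it satisfies $\aca$.

Finally, adding Skolem functions makes $\psi(Y,\dots)$ equivalent over $\aca$ to a formula $\exists G\,\theta(Y\oplus G,\dots)$ in which $\theta$ is $\Pi^0_2$. Let $r$ give the slot $[e,s,0]$ of the request expressing $\theta$, and apply (C2).
\end{proof}

\begin{Definition}[$\atr$]
Let $\alpha\geq2$. An \emph{$\alpha$-diagram} is a complete diagram $p$ with $\alpha\in M_p$ such that, for all $A\in M_p$, every $\Sigma^0_\alpha(A)$ property of $p$ holds of some function in $M_p$.
\end{Definition}

\begin{Lemma}[$\atr$]\label{lemModel}
If $p$ is an $\alpha$-diagram, then $M_p$ is $\alpha$-reflecting.
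\end{Lemma}

\begin{proof}
We first verify $\sac$. Suppose that $M_p\models\forall n\,\exists Y\,\psi(Y,n,A)$, where $\psi$ is arithmetical and $A=p_j$. Take $r$ from Lemma~\ref{lemComplete}. Consider the property of $q$ which says that $q$ is a complete diagram, that $j\in D(q)$ and $q_j=A$, and that $r(n,j)\in D(q)$ for all $n$. It is $\Pi^0_1(A)$ and holds of $p$, so it holds of some $q\in M_p$. A choice sequence can be computed from the sets $q_{r(n,j)}$, and hence from $q$.

Now let $T=p_j$ be a tree with a path in $M_p$. Take $r(\sigma,j)$ from Lemma~\ref{lemComplete} for the formula `$Y$ is a path through $T$ extending $\sigma$'. Let $Q(q)$ say that $q$ is a complete diagram with $r(\la\ra,j)\in D(q)$ and $q_j=T$. This is a $\Pi^0_1(T)$ property of $p$. A single Turing functional $\Psi$ computes $\Lambda_T^{M_q}$ from every $q$ satisfying $Q$: having computed $\sigma$, it searches for the least $m$ with $r(\sigma^\frown\la m\ra,j)\in D(q)$.

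Let $P$ be a $\Sigma^0_\alpha(A)$ property of $\Lambda_T^{M_p}$, where $A\in M_p$. By (J2), the conjunction $Q(q)\wedge P(\Psi^q)$ is $\Sigma^0_\alpha(A\oplus T)$. It holds of $p$, and hence of some $q\in M_p$. Then $\Psi^q$ is a function in $M_p$ with property $P$.
\end{proof}

Reflection can itself be expressed by requests. For $a,j\in D(p)$, let $\rho(e,a,j)$ be the request for a set $g\oplus J$ such that $g$ is a total function, $J=J_{p_a}(g\oplus p_j)$ and $e\in J'$. This condition is $\Pi^0_2$ by (J1). Consider the following property of a diagram $p$:
\begin{equation}\label{eqStar}
a\in D(p)\ \wedge\ p_a=\alpha\ \wedge\ \forall e\ \forall j\in D(p)\ \big(e\in J_\alpha(p\oplus p_j)'\to\rho(e,a,j)\text{ is met}\big).
\end{equation}
By (J2), this property is $\Pi^0_\alpha(\varnothing)$. A complete diagram that satisfies it is an $\alpha$-diagram. Conversely, an $\alpha$-diagram with $p_a=\alpha$ satisfies it by (C2), because $M_p$ is closed under $J_\alpha$ by Lemmas~\ref{lemModel} and~\ref{lemAC}.

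\begin{Proposition}[$\atr$]\label{propSystem}
Let $\alpha\geq2$, let $Z$ be a set, and put $S=S_{\alpha\oplus Z}$. There is a Caristi system $(\Nb^\Nb,F,V)$ with $V\leq2$ such that
\begin{enumerate}[label=(\roman*)]
\item $F$ is a $\Delta^0_\alpha$ map with values in $[S]$, and $F(p)\leq p$ for all $p\in[S]$;
\item every fixed point $p$ of $F$ is an $\alpha$-diagram with $Z\in M_p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a slot $a$ of the form $c(e,\la0\ra)$ such that $p_a=\alpha$ whenever $p\in[S]$ and $a\in D(p)$. Fix a path $p^\circ\in[S]$ computable from $\alpha\oplus Z$.

We compute $F(p)$ from the oracle $J_\alpha(p\oplus Z)$. Since $\alpha\geq2$, the oracle decides whether $p\in[S]$. If $p\notin[S]$, put $F(p)=p^\circ$. Otherwise, use the oracle to enumerate the following \emph{offers}. Each consists of a request of $p$ and an index that computes a solution from the oracle.
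\begin{itemize}
\item For each request $(e,s)$, offer $W_e^{p[s]}$ to the request for $Y=W_e^{p[s]}$.
\item Whenever $j$ is certified for $(e,s)$, offer $p_j$ to $(e,s)$.
\item Whenever $a,j\in D(p)$ and $e\in J_\alpha(p\oplus p_j)'$, offer $p\oplus J_\alpha(p\oplus p_j)$ to $\rho(e,a,j)$.
\end{itemize}
The enumeration is uniform by (J2). The oracle need not decide whether a request ever receives an offer, so we act on offers in two stages. Obtain $F(p)$ from $p$ by the following rules, leaving all other columns unchanged.
\begin{itemize}
\item Fill a vacant slot $[e,s,t+1]$ if $(e,s)$ receives an offer within $t$ steps of the enumeration. Use the first such offer.
\item Fill a vacant slot $[e,s,0]$ if $[e,s,t]\in D(p)$ for some $t$. Copy the column with the least such $t$.
\end{itemize}
The second test needs only $p'$. Thus (i) holds.

A fixed point $p$ lies in $[S]$. If a request $(e,s)$ of $p$ receives an offer, then some $[e,s,t+1]$ lies in $D(p)$ by the first rule, and so $(e,s)$ is met by the second. The three kinds of offers yield (C1), (C2) and~\eqref{eqStar}, in that order. This proves (ii).

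It remains to define the potential. Let $V_n(p)=2$ if $p\rs n\notin S$, and let $V_n(p)=\sum\{2^{-i}:1\leq i<n,\ i\notin D(p)\}$ otherwise. These functions are continuous and nondecreasing in $n$. Their limit $V$ equals $2$ outside $[S]$, and it equals $\sum_{i\notin D(p)}2^{-i}\leq1$ on $[S]$.

If $p\notin[S]$, then $d(p,F(p))\leq1\leq V(p)-V(p^\circ)$. If $p\in[S]$ is not fixed, let $i$ be the least newly filled slot. No position below $i$ changes, so $d(p,F(p))\leq2^{-i}\leq V(p)-V(F(p))$.
\end{proof}

\section{Caristi's theorem and the leftmost path principles}

We can now match each level of Caristi's theorem with a level of reflection.

\begin{Theorem}[$\atr$]\label{thmEquiv}
For every well-order $\alpha\geq2$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\R_\alpha$;
\item the $\cfp$ for $\Delta^0_\alpha$ maps;
\item the $\cfp$ for $\Delta^0_\alpha$ maps on $\Nb^\Nb$;
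\item if $[T]\neq\varnothing$, then no $\Delta^0_\alpha$ map on $\Nb^\Nb$ sends every path through $T$ to a path strictly to its left;
\item every set belongs to $M_p$ for some $\alpha$-diagram $p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{propUpper} shows that (a) implies (b), and (c) is a case of (b). Each of (c) and (d) gives a fixed point of the map in Proposition~\ref{propSystem}, and therefore implies (e). By Lemma~\ref{lemModel}, (e) implies (a).

Finally, assume (a), and suppose that $F$ and $T$ contradict (d). Take an $\alpha$-reflecting $M$ that contains $T$, a path through $T$ and the code of $F$, and put $\Lambda=\Lambda^M_T$. Choose $\sigma\sqsubset F(\Lambda)$ with $\sigma<\Lambda\rs|\sigma|$. The $\Sigma^0_\alpha$ property $g\in[T]\wedge\sigma\sqsubset F(g)$ holds of $\Lambda$, and hence of some $g\in M$. By Lemma~\ref{lemAC}, $F(g)$ is a path in $M$ to the left of $\Lambda$, a contradiction.
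\end{proof}

Relatively leftmost paths also produce diagrams; compare the constructions in~\cite{Towsner,Suzuki}.

\begin{Lemma}[$\atr$]\label{lemLPPdiagram}
Let $\alpha\geq1$ and $p\in[S_Z]$. Suppose that no path through $S_Z$ to the left of $p$ is $\Delta^0_\alpha(p)$. Then every request of $p$ with a $\Delta^0_\alpha(p)$ solution is met, and $p$ is complete.
\end{Lemma}

\begin{proof}
If such a request were not met, filling its slot would give a $\Delta^0_\alpha(p)$ path to the left of $p$. This proves the first claim, and with it (C2).

For (C1), fix a request $(e,s)$. For each $n$, the request `$Y=\varnothing$ and $n\in W_e^{p[s]}$' is met exactly when $n\in W_e^{p[s]}$. Hence $W_e^{p[s]}$ is computable from $p$, and the request for this set is met.
\end{proof}

\begin{Theorem}[$\atr$]\label{thmLPP}
For every well-order $\alpha\geq1$, the principle $\lpp\alpha$ is equivalent to $\R_{\alpha+2}$. For every limit well-order $\lambda$, the principle $\lpp{<\lambda}$ is equivalent to $\R_\lambda$.
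\end{Theorem}

\begin{proof}
Assume $\R_{\alpha+2}$. Given $T$ and a path through it, take an $(\alpha+2)$-reflecting $M$ containing both, and put $\Lambda=\Lambda^M_T$. Suppose that a functional $\Phi$ computes a path $\Gamma<\Lambda$ from $J_\alpha(\Lambda\oplus T)$. Choose $\sigma\sqsubset\Gamma$ with $\sigma<\Lambda\rs|\sigma|$. The property
\[
\text{`$\Phi$ computes from $J_\alpha(g\oplus T)$ a path through $T$ extending $\sigma$'}
\]
is $\Pi^0_2$ in $J_\alpha(g\oplus T)$, so it is $\Sigma^0_{\alpha+2}(T)$. It therefore holds of some $g\in M$. By Lemma~\ref{lemAC}, $M$ contains a path extending $\sigma$, a contradiction.

If $M$ is $\lambda$-reflecting, this argument applies to the same $\Lambda$ at every level below $\lambda$. Thus $\R_\lambda$ implies $\lpp{<\lambda}$.

Conversely, given $Z$, apply $\lpp\alpha$ to $S_{\alpha\oplus Z}$ to obtain $p$ as in Lemma~\ref{lemLPPdiagram}. By Theorem~\ref{thmEquiv}, it suffices to show that $p$ is an $(\alpha+2)$-diagram. Let $A\in M_p$. By (J3), a $\Sigma^0_{\alpha+2}(A)$ property of $g$ has the form $\exists m\,\theta(m,J_\alpha(g\oplus A))$, where $\theta$ is $\Pi^0_2$. Suppose that it holds of $p$ with witness $m$. Consider the request for a set $g\oplus J$ such that
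\[
g\text{ is a total function},\qquad J=J_\alpha(g\oplus A),\qquad\theta(m,J).
\]
It has the $\Delta^0_\alpha(p)$ solution $p\oplus J_\alpha(p\oplus A)$, so it is met. Hence some $g\in M_p$ has the property.

In the limit case, apply $\lpp{<\lambda}$ to $S_{\lambda\oplus Z}$. The resulting $p$ satisfies Lemma~\ref{lemLPPdiagram} at every level below $\lambda$. A computation showing that $e\in J_\lambda(p\oplus A)'$ consults finitely many bits, and their levels lie below some $b<\lambda$. The request for a function $g$, together with a set $J=J_b(g\oplus A)$ having these bits, is met as before. Any such $g$ satisfies $e\in J_\lambda(g\oplus A)'$. So $p$ is a $\lambda$-diagram.
\end{proof}

For $n\geq2$ the next result is Suzuki's~\cite{Suzuki}. We follow his argument, which Lemma~\ref{lemLPPdiagram} makes available for $n=1$ as well.

\begin{Proposition}[$\atr$]\label{propTI}
For each standard $n\geq1$, $\lpp n$ is equivalent to $\rfn(\ti{n+1})$.
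\end{Proposition}

\begin{proof}
Given $Z$, use $\lpp n$ to obtain $p\in[S_Z]$ as in Lemma~\ref{lemLPPdiagram}. By Lemma~\ref{lemComplete}, $p$ decides $\Sigma^1_1$ and $\Pi^1_1$ truth in $M_p$. Further set quantifiers become number quantifiers over $D(p)$. So a $\Sigma^1_{n+1}$ formula defines over $M_p$ a set that is enumerable in $J_n(p)$.

Suppose that $\Pi^1_{n+1}$ induction fails in $M_p$ along a linear order $L$. The counterexamples form a nonempty set of this kind with no $L$-least element. Hence $J_n(p)$ computes a descending sequence in $L$. The request for a descending sequence is then met, so $L$ is not a well-order in $M_p$. Thus $M_p\models\ti{n+1}$.

Conversely, let $M\models\ti{n+1}$ contain $T$ and a path through it, and put $\Lambda=\Lambda^M_T$. Over $M$, the relation $\tau\sqsubset\Lambda$ says that some path extends $\tau$ and no path passes to its left. This is a conjunction of a $\Sigma^1_1$ and a $\Pi^1_1$ formula. Relations that are $\Sigma^0_1$ in $T\oplus\Lambda$ are therefore $\Sigma^1_2$ over $M$, and by induction those that are $\Sigma^0_n$ are $\Sigma^1_{n+1}$ over $M$.

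Suppose that a path $\Gamma<\Lambda$ is $\Delta^0_n(T\oplus\Lambda)$, and choose $\sigma\sqsubset\Gamma$ with $\sigma<\Lambda\rs|\sigma|$. The subtree of nodes comparable with $\sigma$ has no path in $M$, so its Kleene--Brouwer order is a well-order in $M$. But the initial segments of $\Gamma$ form a nonempty subset of this order that is $\Sigma^1_{n+1}$ over $M$ and has no least element. This contradicts $\ti{n+1}$ in $M$.
\end{proof}

The complexity of~\eqref{eqStar} lets us separate consecutive levels.

\begin{Proposition}[$\atr$]\label{propStrict}
For every well-order $\alpha\geq2$, $\R_{\alpha+1}$ implies $\rfn(\atr+\R_\alpha)$.
\end{Proposition}

\begin{proof}
Given $Z$, take an $(\alpha+1)$-diagram $p$ with $Z\in M_p$, and fix $a$ with $p_a=\alpha$. Since $p$ is also an $\alpha$-diagram, it satisfies~\eqref{eqStar}.

Let $A=p_j$ be any set of $M_p$. Consider the property of $q$ which says that $q$ is a complete diagram satisfying~\eqref{eqStar}, with $j\in D(q)$ and $q_j=A$. It is $\Pi^0_\alpha(A)$, hence $\Sigma^0_{\alpha+1}(A)$, and it holds of $p$. So it holds of some $q\in M_p$.

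This $q$ is an $\alpha$-diagram, and $M_q\models\sac$ by Lemma~\ref{lemModel}. Thus $M_p$ satisfies $\rfn(\sac)$, and hence $\atr$. As $M_p$ is closed under $J_\alpha$, it also sees that $q$ satisfies~\eqref{eqStar}. Therefore Theorem~\ref{thmEquiv}(e) holds in $M_p$, and $M_p\models\R_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Every principle in the statement implies $\atr$. For the forms of Caristi's theorem this is Theorem~\ref{thmFSTY}, whose reversal takes place on $\Nb^\Nb$. For $\R_{\alpha+1}$ and $\rfn(\ti n)$ it follows from Theorem~\ref{thmDC} and Lemma~\ref{lemAC}. We may therefore argue in $\atr$.

Item (i) follows from Lemma~\ref{lemBaire} and Theorem~\ref{thmEquiv}. Given (i), item (ii) is Proposition~\ref{propDC}, item (iii) is Theorem~\ref{thmLPP}, and item (v) is Proposition~\ref{propStrict}. Item (iv) follows from (ii) and Theorem~\ref{thmDC} when $n=1$, and from (iii) and Proposition~\ref{propTI} when $n\geq2$.
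\end{proof}

\begin{Corollary}\label{corStrict}
For every computable well-order $\alpha\geq1$, there is an $\omega$-model of $\atr$ in which $\cfp_\alpha$ holds and $\cfp_{\alpha+1}$ fails. The same is true of $\lpp\alpha$ and $\lpp{\alpha+1}$. For every computable limit $\lambda$, the implications
\[
\lpp\lambda\ \Longrightarrow\ \cfp_\lambda\ \Longrightarrow\ \lpp{<\lambda}
\]
hold, and the converse of each fails in some $\omega$-model of $\atr$.
\end{Corollary}

\begin{proof}
By Friedman's $\omega$-model incompleteness theorem~\cite[Theorem VIII.5.6]{Simpson}, a recursively axiomatized extension of $\aca$ that has an $\omega$-model has one that contains no coded $\omega$-model of the same theory. Apply this to the true theory $\atr+\R_\beta$, where $\beta\geq2$ is computable. By Proposition~\ref{propStrict}, $\R_{\beta+1}$ fails in the resulting model. By Theorems~\ref{thmMain} and~\ref{thmLPP}, each pair of principles in the statement has the form $\R_\beta,\R_{\beta+1}$.
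\end{proof}

\section{The role of the space}

We begin with continuous maps on compact spaces, where compactness is understood as in~\cite[Definition III.2.3]{Simpson}.

\begin{Theorem}[$\rca$]
The $\cfp$ for compact $\X$, continuous $f$ and arbitrary potentials is equivalent to $\wkl$.
\end{Theorem}

\begin{proof}
The reversal is~\cite[Proposition 5.6]{FSTY}, which needs only continuous $f$ and $V$ on $2^\Nb$.

Assume $\wkl$, and suppose that $f$ has no fixed point. The continuous function $d(x,f(x))$ attains its minimum~\cite[Theorem IV.2.2]{Simpson}, so it is bounded below by a rational $\varepsilon>0$. Fix a rational $c$ above some value of $V$, and consider the closed sets
\[
C_n=\{x:\forall j\ V_j(x)\leq c-n\varepsilon\}.
\]
Then $C_0\neq\varnothing$, and $f$ maps $C_n$ into $C_{n+1}$. In $\wkl$, nonemptiness of a closed subset of a compact space is a $\Pi^0_1$ statement about its code~\cite[Theorem IV.1.7]{Simpson}. By $\Pi^0_1$ induction, every $C_n$ is nonempty. This is absurd when $n\varepsilon>c$.
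\end{proof}

Call $\X$ \emph{$\sigma$-compact} if there is a double sequence of finite sets $E_{m,k}\subseteq X$ such that every point lies in one of the sets
\[
K_m=\{x:\forall k\ \exists b\in E_{m,k}\ d(x,b)\leq2^{-k}\}.
\]
The next proposition extends the compact case treated in~\cite{FSY,FSTY}.

\begin{Proposition}[$\aca$]\label{propSigma}
The $\cfp$ holds for all maps on $\sigma$-compact spaces.
\end{Proposition}

\begin{proof}
The points of $K_m$ are the limits of the sequences $b_k\in E_{m,k}$ that satisfy $d(b_k,b_l)\leq2^{-k}+2^{-l}$. That finitely many given pairs are admissible for the limit is a $\Pi^0_1$ condition on such a sequence. By K\"onig's lemma, the existence of a point for which they are admissible is therefore arithmetical. Hence the set of extendible nodes of $T_V$ exists, and $T_V$ has a leftmost path. By Lemma~\ref{lemLeft}, the point that this path describes is fixed.
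\end{proof}

For the remaining spaces we formalize Hurewicz's theorem~\cite[Theorem 7.10]{Kechris}, using a game of the kind introduced in~\cite{KechrisSmall}.

\begin{Lemma}[$\atr$]\label{lemHurewicz}
If $\X$ is not $\sigma$-compact, then there is a $1$-Lipschitz injection $\iota\colon\Nb^\Nb\to\X$ with closed range whose inverse is computable on the range, relative to a fixed oracle.
\end{Lemma}

\begin{proof}
Consider the following game. In round $n$, player I plays a rational open ball with centre $a_n\in X$ and radius $r_n\leq2^{-n-1}$, together with a number $k_n$. Player II answers with a finite set $E_n\subseteq X$. The next ball must satisfy
\[
d(a_{n+1},a_n)+r_{n+1}<r_n,\qquad r_{n+1}\leq2^{-k_n-2},\qquad d(a_{n+1},b)>2^{-k_n}\ \text{ for all }b\in E_n.
\]
Player I wins if he never breaks these rules. The game is closed for I, so it is determined~\cite[Theorem V.8.2]{Simpson}.

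Suppose that II has a winning strategy. Let $m$ range over the positions consistent with it in which I has legally chosen a ball but not yet a number. Let $E_{m,k}$ be the answer of II when I then chooses $k$. Some point $x$ lies in no $K_m$, and I can defeat the strategy by keeping $x$ in his balls. Indeed, at position $m$ he chooses $k$ such that $d(x,b)>2^{-k}$ for all $b\in E_{m,k}$. Every sufficiently small ball containing $x$ is then a legal next move. This play exists by $\aca$, and we have a contradiction.

So I has a winning strategy. We define plays consistent with it that end in moves $(B_\sigma,k_\sigma)$, for $\sigma\in\Nb^{<\Nb}$. For $\sigma=\la\ra$, take the opening move. For $\sigma^\frown\la n\ra$, continue the play for $\sigma$ by letting II answer with the centres of the balls $B_{\sigma^\frown\la i\ra}$ for $i<n$. The closures of the balls $B_{\sigma^\frown\la n\ra}$ lie in $B_\sigma$, and they are pairwise at distance at least $2^{-k_\sigma-1}$.

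Let $\iota(g)$ be the unique point of $\bigcap_nB_{g\rs n}$. The bound on the radii makes $\iota$ $1$-Lipschitz. We have $\sigma\sqsubset g$ exactly when $\iota(g)\in B_\sigma$, so the inverse is computable from the codes of the space and the balls. Finally, if $\iota(g_j)\to x$, then the separation of the balls shows by induction on $n$ that $g_j\rs n$ is eventually constant. Hence $x=\iota(\lim_jg_j)$, and the range is closed.
\end{proof}

\begin{Theorem}[$\atr$]
Let $\X$ be a complete separable metric space and let $\alpha\geq2$. The $\cfp$ for $\Delta^0_\alpha$ maps on $\X$ holds if and only if $\X$ is $\sigma$-compact or $\R_\alpha$ holds.
\end{Theorem}

\begin{proof}
One direction is given by Propositions~\ref{propUpper} and~\ref{propSigma}. For the other, suppose that $\X$ is not $\sigma$-compact and that the $\cfp$ holds for $\Delta^0_\alpha$ maps on $\X$. By Lemma~\ref{lemModel}, it suffices to find a fixed point for each system $(\Nb^\Nb,F,V)$ of Proposition~\ref{propSystem}.

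Take $\iota$ from Lemma~\ref{lemHurewicz}, let $C$ be its range, and fix $z\in C$. Put $f(\iota(g))=\iota(F(g))$, and put $f(x)=z$ for $x\notin C$. The distance from $x$ to $C$ is the infimum of $d(x,\iota(g))$ over the eventually zero $g$, so it has a continuous code by $\aca$. One jump therefore decides membership in $C$, and $f$ is a $\Delta^0_\alpha$ map by (J2).

With $g$ again ranging over the eventually zero sequences, define
\[
U_n(x)=\min\Big\{2+d(x,z),\ \inf_g\big(V_n(g)+n\,d(x,\iota(g))\big)\Big\}.
\]
These functions are Lipschitz and nondecreasing in $n$, and they have codes by $\aca$. Their limit $U$ is a potential. For $x\notin C$ we have $U(x)=2+d(x,z)$, since $C$ is closed.

We claim that $U(x)=V(h)$ when $x=\iota(h)$. Continuity of $V_n$ and $\iota$ gives $U_n(x)\leq V_n(h)\leq V(h)$. Conversely, given $m$ and $\varepsilon>0$, continuity of $\iota^{-1}$ gives $\delta>0$ such that $d(x,\iota(g))<\delta$ implies $V_m(g)>V_m(h)-\varepsilon$. As $V\leq2$, we get $U_n(x)\geq V_m(h)-\varepsilon$ whenever $n\geq m$ and $n\delta\geq2$. This proves the claim.

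The Caristi inequality for $f$ and $U$ now holds on $C$ because $\iota$ is $1$-Lipschitz, and it holds outside $C$ because $U(z)\leq2$. So $f$ has a fixed point. That point lies in $C$, and its preimage under $\iota$ is fixed by $F$.
\end{proof}

\end{document}
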